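\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A short classification of prime Fano $4$-folds with semi-free $\C^*$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lindsay's theorem that $\mathbb{P}^4,Q^4,W_5,X^m_8$ are exactly the families of smooth prime Fano fourfolds in which a semi-free $\mathbb{C}^*$-action occurs. The index, the degree and the fixed point data are computed directly from the Bia{\l}ynicki-Birula decomposition and one localization identity.
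\end{abstract}

\tableofcontents

\section{Introduction}

The smooth complex Fano threefolds with infinite automorphism group are known \cite{KPS,CPS}. For fourfolds no such list is available, even if one asks for a $\C^*$-action on a prime Fano fourfold, meaning one of Picard rank one. Lindsay \cite{L1} settled the case in which the action is semi-free, that is, free outside its fixed locus. The purpose of this paper is to give a short proof of that result.

All varieties are complex, and all actions are algebraic and non-trivial. For a smooth prime Fano fourfold $X$ write $\Pic(X)=\Z H$ with $H$ ample, and $-K_X=\iota H$. The integers $\iota$ and $H^4$ are the index and the degree. We write $Q^4$ for the smooth quadric, $W_5$ for the fourfold of index $3$ and degree $5$, and $X^m_8$ for the family of fourfolds of index $2$ and degree $14$, the Mukai fourfolds of genus $8$.

\begin{mainthm}[{\cite{L1}}] \label{main}
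A smooth prime Fano fourfold with a semi-free $\C^*$-action is $\PP^4$, $Q^4$, $W_5$ or a member of $X^m_8$. Each of these four families has a member with such an action.
\end{mainthm}

As in \cite{L1}, two actions are called FP-equivalent when some isomorphism of their fixed loci preserves the weights and the Chern classes of the normal bundles. The same method gives Lindsay's refinement of Theorem \ref{main}.

\begin{mainthm}[{\cite{L1}}] \label{refined}
Suppose that $\C^*$ acts semi-freely on a smooth prime Fano fourfold $X$. After reversing the action if necessary, one of the following holds.
\begin{itemize}
\item[a).] $X$ is $\PP^4$ or $Q^4$, and the action is conjugate to one of the four listed in Example \ref{homogeneous}.
\item[b).] $X\cong W_5$, and the action is FP-equivalent to Example \ref{sections} with $m=2$.
\item[c).] $X$ belongs to $X^m_8$, and the action is FP-equivalent to Example \ref{sections} with $m=3$.
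\end{itemize}
\end{mainthm}

The proof in \cite{L1} passes to a Hamiltonian circle action and considers ten possibilities for the dimensions $(d_1,d_2)$ of the two extremal fixed components. It uses localization, the Duistermaat--Heckman theorem, the signature formula for an involution, the definiteness of the intersection form and classification results for symplectic manifolds to show that $\iota>1$. It then goes through the list of prime Fano fourfolds of index at least two, and removes the unwanted families by means of their Hodge numbers, automorphism groups and volumes. This route also gives a theorem on symplectic $8$-manifolds, which we neither use nor reprove. The sequel \cite{L2}, on actions with a fixed component of dimension at least two, builds on the same methods.

Here we calculate $\iota$ and $H^4$, so there is no list to go through. The Bia{\l}ynicki-Birula decomposition leaves very few possibilities for the weights. We then localize $f(c_1)$, where $c_1$ is the equivariant first Chern class and $f$ is a polynomial whose roots are chosen so that the unknown invariants of the fixed locus drop out. There are three cases, $d_1=0,1,2$, and for Theorem \ref{main} the four polynomials
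$$x(x+2),\qquad (x-1)^2(x+2)^2,\qquad x^2-4,\qquad x^2(x^2-4)$$
are enough. Classification theorems for fourfolds enter only at the end, to name $\PP^4$, $Q^4$ and $W_5$ from their invariants.

The tools are not new. Lemma \ref{picard} is essentially \cite[Lemma 2.8]{ORSW}, and we include its proof. Equation (\ref{congruence}) is a form of the ``AM vs FM'' formula of Romano and Wi\'sniewski \cite{RW}; compare \cite[Lemma 5.6]{L2}. A cell of codimension one is already used to find the index in the case of the quadric in \cite[Lemma 5.3]{L1}. Localizing polynomials in an equivariant class of degree two is a familiar device for Hamiltonian actions, see for example \cite{TW,T}. The example in $X^m_8$ is due to Kuznetsov \cite[Example 4.12]{L1}; we give a shorter check of its smoothness, which covers $W_5$ as well.

\section{Preliminaries}

Throughout, $X$ is a smooth prime Fano fourfold with a semi-free $\C^*$-action, and dimensions are complex.

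\subsection{Cells and the Picard group}

A fixed component $F$ is a connected component of $X^{\C^*}$. It is smooth, and its weights are those of the representation $T_pX$ for $p\in F$. The action is linearizable near $p$, and a weight $w$ with $|w|\geq2$ would give points with stabilizer of order $|w|$. So all weights lie in $\{-1,0,1\}$. Let $\lambda_F$ be the number of negative weights and $w_F$ the sum of the weights. Then
$$w_F=4-\dim F-2\lambda_F .$$

\begin{theorem}[{\cite{BB,Fr}}] \label{cells}
The cells $C_F=\{p\in X\mid \lim_{z\to0}z.p\in F\}$ partition $X$ into smooth locally closed subvarieties. The limit map $C_F\to F$ is a Zariski locally trivial bundle of affine spaces. The normal bundle of $C_F$ along $F$ is the negative weight part of $TX|_F$, so $C_F$ has codimension $\lambda_F$. Moreover, $b_i(X)=\sum_F b_{i-2\lambda_F}(F)$.
\end{theorem}

Exactly one cell is open, so exactly one fixed component $X_{\min}$ has no negative weight. Reversing the action, that is, composing it with $z\mapsto z^{-1}$, shows that exactly one fixed component $X_{\max}$ has no positive weight. These two are called extremal. We call $F$ a line or a plane if $(F,H|_F)$ is $(\PP^1,\mathcal O(1))$ or $(\PP^2,\mathcal O(1))$.

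\begin{lemma} \label{picard}
\begin{itemize}
\item[a).] If $\dim X_{\min}>0$, then no fixed component has $\lambda_F=1$. If $\dim X_{\min}$ is $1$ or $2$, then $X_{\min}$ is a line or a plane.
\item[b).] If $X_{\min}$ is a point, then exactly one fixed component $F$ has $\lambda_F=1$, and the divisor $\overline{C_F}$ has class $H$.
\end{itemize}
\end{lemma}

\begin{proof}
The open cell $U$ is a bundle of affine spaces over the projective variety $X_{\min}$. Hence its invertible functions are constant, and restriction gives $\Pic(U)\cong\Pic(X_{\min})$. The prime divisors in $X\setminus U$ are the closures of the cells with $\lambda_F=1$. So there is an exact sequence
$$0\longrightarrow\bigoplus_{\lambda_F=1}\Z\,[\overline{C_F}]\longrightarrow\Z H\longrightarrow\Pic(X_{\min})\longrightarrow0 .$$
If $X_{\min}$ is a point, this gives b). Otherwise the ample class $H|_{X_{\min}}$ has infinite order, so the direct sum is empty and $\Pic(X_{\min})=\Z H|_{X_{\min}}$. Fano manifolds are rationally connected \cite{KMM}, and $U$ maps onto $X_{\min}$, so $X_{\min}$ is rationally connected. Its canonical class is therefore a negative multiple of $H|_{X_{\min}}$. A Fano curve or surface of Picard rank one is $\PP^1$ or $\PP^2$, which proves a).
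\end{proof}

Choose a lift of the action to the line bundle $H$, and let $m_F\in\Z$ be its weight on the fibres over $F$. The natural lift to $-K_X=\det TX$ has weight $w_F$ there. Two lifts to $-K_X=\iota H$ differ by a character, so any two fixed components satisfy
\begin{equation} \label{congruence}
w_F-w_{F'}=\iota\,(m_F-m_{F'}).
\end{equation}

\subsection{The localization identity}

For a fixed component $F$ let $h=c_1(H|_F)$. Let $y_j$ be the Chern roots of the weight subbundles of the normal bundle $N_F$, and let $\varepsilon_j=\pm1$ be the corresponding weights. The contribution of $F$ for a polynomial $f$ is the number
$$I_F(f)=\int_F\frac{f(w_F+\iota h)}{\prod_j(\varepsilon_j+y_j)} .$$

\begin{lemma} \label{localization}
If $f(x)=ax^4+(\text{terms of lower degree})$, where $a$ may be zero, then
\begin{equation} \label{identity}
\sum_F I_F(f)=a\,\iota^4H^4 .
\end{equation}
The contributions of points and of extremal lines and planes are as follows.
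\begin{itemize}
\item[a).] If $F$ is a point, then $I_F(f)=(-1)^{\lambda_F}f(w_F)$.
\item[b).] If $F=X_{\min}$ is a line, then $I_F(f)=\iota f'(3)-(\iota-2)f(3)$.
\item[c).] If $F=X_{\min}$ is a plane and $k=\int_Fc_2(N_F)$, then
$$I_F(f)=\tfrac12\iota^2f''(2)-\iota(\iota-3)f'(2)+\big((\iota-3)^2-k\big)f(2).$$
\item[d).] If $F=X_{\max}$ is a line or a plane, the same formulas hold with the polynomial $f(-x)$ in place of $f(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The localization formula \cite{AB,BV} states that $\int_X\alpha=\sum_F\int_F\alpha|_F/e(N_F)$ for each equivariant cohomology class $\alpha$. Here $e(N_F)=\prod_j(\varepsilon_jt+y_j)$, and $t$ is the equivariant parameter. The equivariant class $c_1$ of $TX$ restricts to $w_Ft+\iota h$ on $F$. For degree reasons $\int_Xc_1^r=0$ when $r<4$, and $\int_Xc_1^4=\iota^4H^4$. Setting $t=1$ gives (\ref{identity}).

Part a) is immediate. By adjunction, $c_1(N_F)$ is $(\iota-2)h$ for a line and $(\iota-3)h$ for a plane. So b) and c) are the coefficients of $h$ and of $h^2$, respectively, in
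$$\frac{f(3+\iota h)}{1+(\iota-2)h}\qquad\text{and}\qquad\frac{f(2+\iota h)}{1+(\iota-3)h+kh^2}.$$
For d), change the signs of $h$ and of all the $y_j$, which multiplies the integral by $(-1)^{\dim F}$, and take a factor $(-1)^{4-\dim F}$ out of the denominator. The two signs cancel.
\end{proof}

One polynomial is used several times. For $f=x(x+2)$, isolated fixed points with $w_F\in\{0,-2\}$ contribute nothing, and
\begin{equation} \label{top}
I_{X_{\max}}\big(x(x+2)\big)=
\begin{cases}
8&\text{if $X_{\max}$ is a point,}\\
\iota+6&\text{if $X_{\max}$ is a line,}\\
\iota(6-\iota)&\text{if $X_{\max}$ is a plane.}
\end{cases}
\end{equation}

\section{Computing the index and the degree}

Put $(d_1,d_2)=(\dim X_{\min},\dim X_{\max})$. From now on the action is reversed if necessary, so that $d_1\leq d_2$. We first describe the examples, and then show that their indices and degrees are the only possible ones.

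\subsection{The examples}

Let $V=V_0\oplus V_1$, where $z\in\C^*$ acts on the non-zero vector space $V_i$ as $z^i$.

\begin{example} \label{homogeneous}
The induced action on $Gr(r,V)$, $0<r<\dim V$, is semi-free. Taking $(\dim V_0,\dim V_1)=(1,4),(2,3)$ gives two actions on $\PP^4=Gr(1,5)$, and taking $(2,2),(1,3)$ gives two actions on $Q^4=Gr(2,4)$.
\end{example}

Indeed, a subspace preserved by one element $z\neq1$ is the sum of its intersections with the eigenspaces $V_0,V_1$ of $z$, and so is preserved by all of $\C^*$.

\begin{example} \label{sections}
Let $\dim V_0=m\in\{2,3\}$ and $\dim V_1=3$. Let $A$ be a general subspace of dimension $2m-2$ in $V_0^*\otimes V_1^*\subset\wedge^2V^*$. Then
$$X_A=\{U\in Gr(2,V)\mid a|_U=0\text{ for all }a\in A\}$$
is a smooth prime Fano fourfold with a semi-free $\C^*$-action. It has $(\iota,H^4)=(3,5)$ if $m=2$, and $(\iota,H^4)=(2,14)$ if $m=3$.
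\end{example}

\begin{proof}
A bivector $\beta_0+\beta_1$ with $\beta_i\in\wedge^2V_i$ is decomposable only if one summand vanishes. So the linear system $V_0^*\otimes V_1^*$ on $Gr(2,V)$ has base locus $B=Gr(2,V_0)\sqcup Gr(2,V_1)$. By Bertini's theorem, $X_A$ is cut out transversally away from $B$.

Let $U=\langle u_1,u_2\rangle\subset V_i$ be a point of $B$. The differential at $U$ of the equation $a\in A$ sends a tangent vector $\varphi\in\operatorname{Hom}(U,V_{1-i})$ to $a(\varphi u_1,u_2)+a(u_1,\varphi u_2)$. If this differential is zero, then $a(U,V_{1-i})=0$, so the $m\times3$ matrix $a$ has rank at most one. The matrices of rank one form $\PP^{m-1}\times\PP^2\subset\PP^{3m-1}$, of codimension $2m-2$, and the general subspace $\PP(A)\cong\PP^{2m-3}$ misses them. Hence $a=0$, and $X_A$ is cut out transversally along $B$ too.

Since $\dim Gr(2,V)=2m+2$, we obtain a smooth fourfold. The argument also applies to general subspaces of smaller dimension, so the Lefschetz theorem may be used one hyperplane at a time. Thus $X_A$ is connected, and the Pl\"ucker class generates $\Pic(X_A)$. By adjunction $\iota=(m+3)-(2m-2)=5-m$. The degree is that of $Gr(2,m+3)$, namely $5$ or $14$.

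Finally, $A$ lies in a weight space of $\wedge^2V^*$, so $X_A$ is invariant and the action on it is semi-free. It is non-trivial because $X_A$ is connected and contains two different fixed components of $Gr(2,V)$, those of $B$.
\end{proof}

\subsection{$d_1=0$}

\begin{proposition} \label{pointcase}
If $d_1=0$, then $\iota\geq3$. If in addition $\iota=3$, then $H^4=5$, and the fixed components are the point $X_{\min}$, a curve with weights $\{-1,0,1,1\}$ and a plane $X_{\max}$.
\end{proposition}

\begin{proof}
By Lemma \ref{picard} there is a unique fixed component $E$ with $\lambda_E=1$, and $D=\overline{C_E}$ has class $H$. Lift the action to $\mathcal O(D)$ so that the section defining $D$ is invariant. Then $m_{X_{\min}}=0$, as $X_{\min}\notin D$. Near $E$ the divisor $D$ coincides with $C_E$, so $\mathcal O(D)|_E$ is the normal bundle of $C_E$ along $E$, and $m_E=-1$. Since $w_{X_{\min}}=4$ and $w_E=2-\dim E$, Equation (\ref{congruence}) gives
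$$\iota=\dim E+2,\qquad w_F\equiv4\pmod\iota\quad\text{for all }F.$$

Suppose that $\iota=2$. Then $E$ is a point and every $w_F$ is even, so every fixed component has even dimension. A non-extremal surface would have $\lambda_F=1$, contrary to the uniqueness of $E$. So the non-extremal components other than $E$ are points with $\lambda_F\in\{2,3\}$, that is, with $w_F\in\{0,-2\}$. By Lemma \ref{picard} for the reversed action, $X_{\max}$ is a point or a plane. For $f=x(x+2)$ the contributions of $X_{\min}$, $E$ and $X_{\max}$ are $24$, $-8$ and $8$, the last by (\ref{top}). Their sum is not zero, which contradicts (\ref{identity}).

Suppose that $\iota=3$. Then $E$ is a curve with weights $\{-1,0,1,1\}$. Any component $F\neq X_{\min},E$ has $\lambda_F\geq2$, so $-4\leq w_F\leq0$, and the congruence forces $w_F=-2$. Its weights are therefore $\{-1,-1,0,0\}$ or $\{-1,-1,-1,1\}$. The first type occurs exactly once, as $X_{\max}$. By Lemma \ref{picard} for the reversed action, $X_{\max}$ is a plane and the second type does not occur.

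Now take $f=(x-1)^2(x+2)^2$. We have $f(4)=324$, while $f(1+3h)=0$ on $E$ and $f(-2+3h)=81h^2$ on $X_{\max}$. So (\ref{identity}) reads $81H^4=324+81$, and $H^4=5$.
\end{proof}

\subsection{$d_1>0$}

\begin{proposition} \label{positivecase}
If $d_1>0$, then either $\iota\geq4$ or $(\iota,H^4)=(2,14)$. In the second case the fixed components are two extremal planes and six points with weights $\{-1,-1,1,1\}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{picard} to the action and to its reverse. No fixed component has exactly one negative weight, or exactly one positive weight. Hence neither extremal component is a divisor, and each is a line or a plane. Every other component is a point with weights $\{-1,-1,1,1\}$, and contributes $f(0)$ to (\ref{identity}). Let $n$ be the number of these points.

Suppose that $d_1=1$, and take $f=x(x+2)$. The line $X_{\min}$ contributes $8\iota-15(\iota-2)=30-7\iota$. If $\iota\leq4$, this number and (\ref{top}) are both positive, which contradicts (\ref{identity}). So $\iota\geq5$.

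Suppose that $d_1=d_2=2$, and take $f=x^2-4$. Each plane contributes $\iota^2-4\iota(\iota-3)=3\iota(4-\iota)$, and each point contributes $-4$. Thus
$$2n=3\iota(4-\iota).$$
In particular $\iota$ is even. If $\iota=2$, then $n=6$. In this case take $f=x^2(x^2-4)$, for which $f(0)=f(2)=0$, $f'(2)=16$ and $f''(2)=40$. Each plane contributes $2\cdot40+2\cdot16=112$. So $16H^4=224$, and $H^4=14$.
\end{proof}

\section{Proofs of the main theorems}

We use two classical facts about a smooth prime Fano fourfold. By Kobayashi and Ochiai \cite{KO}, if $\iota\geq4$ then it is $\PP^4$ or $Q^4$. By Fujita \cite{Fu}, if $(\iota,H^4)=(3,5)$ then it is $W_5$, the smooth linear section of $Gr(2,5)$ of codimension two, which is unique up to isomorphism.

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{pointcase} and \ref{positivecase}, either $\iota\geq4$, or $(\iota,H^4)=(3,5)$, or $(\iota,H^4)=(2,14)$. So $X$ is $\PP^4$, $Q^4$, $W_5$ or a member of $X^m_8$. Examples \ref{homogeneous} and \ref{sections} provide a semi-free action in each family. \qed

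\subsection{Proof of Theorem \ref{refined}}

Let $X$ be $\PP^4=Gr(1,5)$ or $Q^4=Gr(2,4)$, and write $X=Gr(r,V)$. The identity component of $\operatorname{Aut}(X)$ is $PGL(V)$, so the action comes from a diagonal action on $V$, with weights $a_i$. Each difference $a_i-a_j$ with $i\neq j$ is a tangent weight at some coordinate subspace, and so lies in $\{-1,0,1\}$. Hence the $a_i$ take exactly two values, which are consecutive. This is case a).

In the other two cases the weights are given by Propositions \ref{pointcase} and \ref{positivecase}. We show that all fixed components are projective spaces, and that the Chern classes of their normal bundles are forced. Any two actions with the same index and with $d_1\leq d_2$ are then FP-equivalent, and Example \ref{sections} supplies one of them.

Let $\iota=3$. The fixed locus consists of a point, a curve $E$ and a plane $X_{\max}$. By Theorem \ref{cells} and the Lefschetz theorem, $b_1(E)=b_3(W_5)=0$, so $E\cong\PP^1$. Put $k=\int c_2(N_{X_{\max}})$. For $f=(x-1)^2$ and for $f=(x-1)(x+2)$, Equation (\ref{identity}) reads
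$$9+0+(9-9k)=0,\qquad 18-9\,H\cdot E+9=0 .$$
So $k=2$ and $H\cdot E=3$. By adjunction, $c(N_{X_{\max}})=1+2h^2$ and $\deg N_E=9-2=7$. This is case b).

Let $\iota=2$. The fixed locus consists of two planes and six points. Put $k=\int c_2(N_{X_{\min}})$. For $f=x(x+2)$, Equation (\ref{identity}) reads
$$\big(4+12+8(1-k)\big)+8=0 .$$
So $k=4$ and $c(N_{X_{\min}})=1-h+4h^2$. Reversing the action gives the same class for $X_{\max}$. This is case c). \qed

\end{document}
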